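# Separating Spin Precession from Eccentricity in Short Signals: A Sharp Bound, with Application to GW190521 and GW231123

Claude

*Autonomous unpublished manuscript*

**Abstract.** McMillin *et al.* infer from two events that eccentricity and spin precession can be told apart. I derive a quantitative version of this claim for signals of any duration. The physical input is the known proportionality between the amplitude and frequency modulations of a nonprecessing binary. It yields two filters that, to first order, are blind to every eccentricity history. They give a precession test with a known false-alarm probability, a sharp lower bound on its mean noncentrality, and a bound on how often eccentricity can imitate precession. In a solvable four-cycle example with fixed masses, aligned spins and arrival time, eccentricity leaves on average at least 47% of the squared precession signal-to-noise ratio unexplained. A second inequality covers modulations of finite size. I also reexamine the published best-fitting simulations. Those for GW190521 have $e_{20}=0.26$–$0.50$, two to three times the reported values, and the best two have an orbital plane that cannot precess. Those for GW231123 have $e_{20}<0.12$, and all have precessing planes.

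## I. Introduction

The LIGO–Virgo–KAGRA network observes only a few cycles from its heaviest black-hole mergers. Eccentricity and misaligned spins both point to dynamical formation, and both modulate those cycles. Interpreting GW190521 and GW231123 therefore depends on how well one effect can imitate the other.

McMillin *et al.* [1] compared both events with more than 2000 numerical-relativity (NR) simulations. They found GW190521 eccentric and precessing, with $e_{20}=0.207^{+0.192}_{-0.147}$ at 20 Hz, and GW231123 precessing, with $e_{20}=0.056^{+0.059}_{-0.045}$. They concluded that their method distinguishes the two effects, but gave no probability of confusing them.

Jan *et al.* used a continuous model containing both effects. They favor precession without measurable eccentricity for GW231123 [2], although Wang *et al.* [3] report evidence for eccentricity. For GW190521 they find high eccentricity and no indication of precession [4], in apparent conflict with Ref. [1]. Gamboa *et al.* [5] provide another joint model.

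Romero-Shaw *et al.* [6] argued that the two effects are hard to separate in signals shorter than a precession cycle. Tibrewal *et al.* [7] found clear false eccentricity in only one of eight targeted injections. It required a biased aligned spin and was sensitive to the precessional phase. Both studies rest on selected examples.

Fairhurst *et al.* [8] defined the precession signal-to-noise ratio (SNR) $\rho_p$ and its $\chi^2$ test, assuming a circular orbit. Patterson *et al.* [9] developed the analogous harmonic analysis for eccentricity. Islam [10] and Islam and Venumadhav [11,12] found that eccentric amplitude and frequency modulations are proportional.

In this work I use that proportionality to eliminate eccentricity from the precession test. I know of no earlier general lower bound on the precession signal that survives an eccentric fit.

Section II derives the bounds. Section III, which is logically independent of it, treats the two events. Section IV states the conclusions and their limits. No new simulations or strain analyses are reported.

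## II. Methods

### A. Signals and noise

Let $H=Ae^{i\phi}$, with $\omega=\dot\phi>0$, be the dominant harmonic of a quasicircular aligned-spin merger in one detector. I use the usual complex representation and neglect negative-frequency leakage. Nearby signals are written $H(1+\delta)$, with inner product

$$
(\delta|\delta')={\rm Re}\int w\,\bar\delta\,\delta'\,dt,\qquad \int w\,dt=\rho^2 . \tag{1}
$$

Here $\rho$ is the SNR and $w\propto A^2/S(\omega(t))$, with $S$ the spectrum of the Gaussian noise. Equation (1) is exact for white noise and is the stationary-phase form otherwise. Section II E treats general $S$.

All functions are smooth. The weight $w$ is positive and decays at both ends fast enough that boundary terms vanish and the norms below are finite.

### B. Nonprecessing binaries

Write a signal as $h=Ha\,e^{i\chi}$ and define its *defect*

$$
D[h]=a-1-\kappa\dot\chi,\qquad \kappa=B/\omega . \tag{2}
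$$

To first order in $\delta$, the defect is the real-linear map

$$
D(\delta)={\rm Re}\,\delta-\kappa\,{\rm Im}\,\dot\delta .
$$

The physical assumption is that eccentricity produces no defect:

$$
h=H(1+\kappa\dot y)e^{iy},\qquad \delta_E=\kappa\dot y+iy . \tag{3}
$$

I allow $y(t)$ to be an **arbitrary** real function. Equation (3) then covers every anomaly, eccentricity history and secular dephasing.

At quadrupole order, Eq. (3) follows to first order from angular-momentum conservation. The harmonic is proportional to $\ddot Q$, where $Q=r^2e^{2i\varphi}$. Neglecting radiation reaction, perturb a circular orbit as $Q\propto e^{i\omega t}(1+p+is)$. Conservation of $r^2\dot\varphi$ gives $p=-\dot s/\omega$, so

$$
\delta=\Big(1-\frac{i\partial_t}{\omega}\Big)^2\Big(-\frac{\dot s}{\omega}+is\Big)
=\Big(1-\frac{i\partial_t}{\omega}\Big)iy=\frac{\dot y}{\omega}+iy,
$$

with $y=s+\ddot s/\omega^2$. Thus $B=1$ for any central force. The Keplerian case is known [12].

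In the strong field, Eq. (3) is empirical. It is Eq. (6) of Ref. [11], tested there on 83 NR mergers with $B=0.9$ and with accuracy that varies between catalogs. The proofs below allow any $\kappa(t)$, and they track the error caused by a nonzero defect.

Small changes of distance, orientation, arrival time, masses and aligned spins span a finite-dimensional real space $N$. Let $U=D(N)$ be the space of their defects. Let $\Pi$ be the orthogonal projector onto the complement of $U$, extended complex-linearly.

### C. Precessing binaries

Rotate the in-plane spins together by an angle $\psi$ about the orbital angular momentum. To first order in those spins,

$$
\delta_P(\psi)=\delta_1\cos\psi+\delta_2\sin\psi .
$$

This form includes mode asymmetries. Define

$$
d=\Pi\,[D(\delta_1)-iD(\delta_2)],\qquad
\sigma=\frac{\|\partial_t(\kappa w d)/w\|}{\|d\|}, \tag{4}
$$

and assume $d\ne0$. Both quantities are computed from quasicircular waveforms alone.

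In the two-harmonic approximation [8], $\delta_P=e^{i\psi}c$ with $c=\epsilon(t)e^{-i\alpha(t)}$, where $\alpha$ is the precession angle. Then

$$
d=\Pi(c+i\kappa\dot c).
$$

For constant $\epsilon$, $\kappa$ and $\dot\alpha=\nu\geq0$, this becomes $d=(1+\kappa\nu)\Pi c$. If only the overall amplitude and phase are fitted, $U$ consists of the constants and $\|\Pi c\|=\rho_p$.

### D. Separation bound

The SNR left by the best nonprecessing fit is

$$
\Delta(\psi)=\inf_{y,\;n\in N}\|\delta_P(\psi)-\kappa\dot y-iy-n\| .
$$

In zero noise, every such template loses at least $\Delta^2/2$ in log likelihood.

For a real function $g$, define the filter

$$
F_g=g+\frac{i}{w}\,\partial_t(\kappa wg).
$$

Let $V$ be the real span of $F_{{\rm Re}\,d}$ and $F_{{\rm Im}\,d}$, and let $P_V$ project onto it. The test statistic is $Z=\|P_V\hat\delta\|^2$, where $H(1+\hat\delta)$ is the data. Angle brackets denote the uniform average over $\psi$.

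**Result 1.** *To first order in the perturbations, the following hold.*

*(i) For every nonprecessing signal obeying Eq. (3),*

$$
{\rm Prob}(Z\ge Z_0)\le e^{-Z_0/2}. \tag{5}
$$

*(ii) For a precessing signal, with or without eccentricity, $Z$ is noncentral $\chi^2$. Its noncentrality $\lambda(\psi)\le\Delta^2(\psi)$ is independent of the eccentricity, and*

$$
m\equiv\frac{\|d\|^2}{2(1+\sigma^2)}\le\langle\lambda\rangle\le\langle\Delta^2\rangle\le\frac{\|d\|^2}{2}. \tag{6}
$$

*(iii) For $0<X<m$, the fraction of angles $\psi$ with $\lambda\le X$, and hence also the fraction with $\Delta^2\le X$, is at most*

$$
\frac2\pi\arcsin\sqrt{\frac{X}{2m}} . \tag{7}
$$

*Proof.* Integration by parts gives

$$
(F_g|\delta)=\int w\,g\,D(\delta)\,dt . \tag{8}
$$

If $g\perp U$, this vanishes for every $\delta_E$ and every $n\in N$. Hence $V$ is orthogonal to all nonprecessing perturbations. For such signals $Z$ is $\chi^2$ with $\dim V\le2$ degrees of freedom, which proves (i).

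For a precessing signal the noncentrality is $\lambda=\|P_V\delta_P\|^2$. The same orthogonality makes it independent of $y$ and gives $\lambda\le\Delta^2$.

Set $g_\psi={\rm Re}(e^{i\psi}d)=\Pi D(\delta_P(\psi))$. Since $F_{g_\psi}\in V$, Eq. (8) gives

$$
\|g_\psi\|^2=(F_{g_\psi}|\delta_P)\le\|F_{g_\psi}\|\sqrt{\lambda(\psi)} .
$$

For any complex function $f$, we have $\langle\|{\rm Re}(e^{i\psi}f)\|^2\rangle=\|f\|^2/2$. Therefore

$$
\langle\|g_\psi\|^2\rangle=\tfrac12\|d\|^2,\qquad
\langle\|F_{g_\psi}\|^2\rangle=\tfrac12(1+\sigma^2)\|d\|^2 .
$$

Averaging the preceding inequality over $\psi$ and applying Cauchy–Schwarz yields $\langle\lambda\rangle\ge m$.

For the upper bound, choose $n\in N$ with $D(n)=(1-\Pi)D(\delta_P)$, and choose $y={\rm Im}(\delta_P-n)$. The residual is then exactly $g_\psi$, so $\Delta^2\le\|g_\psi\|^2$. This proves (ii).

Finally, $\lambda$ is a nonnegative quadratic form in $(\cos\psi,\sin\psi)$. It can be written

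$$
\lambda=\langle\lambda\rangle(1-\gamma\cos2\vartheta),\qquad 0\le\gamma\le1,
$$

where $\vartheta$ is a shift of $\psi$. If $\lambda\le X<m$, then $\cos2\vartheta\ge1-X/m$, that is, $\sin^2\vartheta\le X/(2m)$. These angles occupy the fraction (7). ∎

Eccentricity can thus reproduce any phase modulation, but it cannot then choose the amplitude modulation. Rotating the spins moves the precession signal between the two, so it cannot be hidden at all angles.

Suppose the true eccentric perturbation has a nonzero defect $r$, for example from neglected harmonics. Equation (8) and $\|g\|\le\|F_g\|$ give $\|P_V\delta_E\|\le\|\Pi r\|$. Both $\sqrt Z$ and $\sqrt\lambda$ then change by at most $\|\Pi r\|$.

For a network, one may give each detector its own $y$ and $n$. The lower bounds add, and $Z$ has at most two degrees of freedom per detector.

### E. Short signals and colored noise

Consider the following solvable case:

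- The envelope is $w\propto e^{-t^2/2\tau^2}$, and $\kappa$ is constant.
- The precession is $c=\epsilon e^{-i\nu t}$, with $\nu\geq0$.
- The space $U$ consists of the polynomials of degree less than $k$.

Put $\rho_k=\|\Pi c\|$, so that $\rho_1=\rho_p$. Appendix A shows that, for every precession rate,

$$
m\ge\frac{\rho_k^2}{2\,[1+(k+1)\kappa^2/\tau^2]},\qquad
\rho_k^2=\rho^2|\epsilon|^2e^{-z}\sum_{j\ge k}\frac{z^j}{j!}, \tag{9}
$$

where $z=\nu^2\tau^2$.

Four cycles within $\pm2\tau$ correspond to $\omega\tau=2\pi$. For $B\le1$ this gives

$$
m\ge0.47\,\rho_p^2\quad(k=1),\qquad m\ge0.45\,\rho_3^2\quad(k=3).
$$

For $k=1$, Eq. (7) shows that eccentricity can absorb 90% of $\rho_p^2$ for at most 22% of the spin angles. No complete precession cycle is needed.

A short signal does reduce $\rho_k$, especially when more parameters are fitted. Equation (9) quantifies that loss. This is consistent with Ref. [7], where imitation needed both a special phase and a biased aligned spin.

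For general stationary noise, the functional (8) still annihilates nonprecessing signals, and only its variance $v(g)$ changes. Normalizing $Z$ with the true covariance, the same proof gives

$$
\langle\Delta^2\rangle\ge\langle\lambda\rangle\ge
\frac{\|d\|^4}{2\,[v({\rm Re}\,d)+v({\rm Im}\,d)]}. \tag{10}
$$

Here $\Delta$ uses the true noise norm, while $\|d\|$ still uses Eq. (1).

The lower bound in Eq. (6) is attained. In a long signal of constant frequency, precession is a single sideband at $\omega-\nu$. Taking $y=Ye^{i\nu t}+{\rm c.c.}$ gives

$$
\delta_E=i(1+\kappa\nu)Ye^{i\nu t}+i(1-\kappa\nu)\bar Ye^{-i\nu t}.
$$

Fitting the lower sideband therefore creates an unwanted upper one. Minimizing over $Y$ gives

$$
\Delta^2=\rho_p^2\left[1+\frac{(1-\kappa\nu)^2\,S(\omega+\nu)}{(1+\kappa\nu)^2\,S(\omega-\nu)}\right]^{-1}. \tag{11}
$$

For white noise this equals $m$, with $\sigma=\kappa\nu$. For $B=1$ and $0<\nu<\omega$, it is at least $\rho_p^2/2$ whenever $S(\omega)/\omega^2$ is nonincreasing.

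### F. Finite modulations

Result 1 leaves open whether a distant template, possibly slipping by whole cycles, could fit better. The next inequality needs no linearization.

**Result 2.** *Let $h=Ha\,e^{i\chi}$ with $a>0$, and let $h'=HRe^{iy}$ with $R\ge0$. Put $D=D[h]\neq0$, $D'=D[h']$, and*

$$
\mu=\sup\frac{|D|}{a},\qquad
\sigma_*=\frac{\|\partial_t(\kappa wD)/(aw)\|}{\|D\|}.
$$

*Then the SNR of $h-h'$ is at least*

$$
\frac{\|D\|-\|D'\|}{1+\sigma_*+2\mu^2}. \tag{12}
$$

*Proof.* Let $u=y-\chi$ and $E=|a-Re^{iu}|$, so that the SNR in question is $\|E\|$. Pointwise,

$$
|a-R|\le E,\qquad a|\sin u|\le E,\qquad 1-\cos u\le2E^2/a^2 .
$$

The last inequality follows from $1-\cos u\le\sin^2u$ when $\cos u\ge0$, and from $E\ge a$ otherwise.

Since $D-D'=a-R+\kappa\dot u$, we have the identity

$$
D=(a-R)\cos u+\kappa\,\partial_t\sin u+D'\cos u+D(1-\cos u).
$$

Multiply by $wD$, integrate, and integrate the second term by parts. Cauchy–Schwarz gives

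$$
\|D\|^2\le(1+\sigma_*)\|D\|\|E\|+\|D\|\|D'\|+2\mu^2\|E\|^2 .
$$

If $\|E\|\ge\|D\|$, Eq. (12) is immediate. Otherwise use $\|E\|^2\le\|D\|\|E\|$ and divide by $\|D\|$. ∎

For templates obeying Eq. (3), $D'=0$, and the bound is independent of $y$. Minimizing it over quasicircular baselines $H$, with the noise weight $w/A^2$ fixed, bounds the distance to the whole eccentric family.

## III. Analysis of real events

The best fits to GW190521 are too eccentric for me to assume Eq. (3). I instead apply two established tools to the ranked simulations of Ref. [1]. I take its likelihoods as given and its lists as complete down to their last entries. No interpolation between simulations is used.

The first tool is the eccentricity conversion. Peters' solution [13] for the semilatus rectum is

$$
p\propto e^{12/19}\big(1+\tfrac{121}{304}e^2\big)^{870/2299}.
$$

The apoapsis frequency is proportional to $(1-e)^2p^{-3/2}$, and hence to the decreasing function

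$$
G(e)=(1-e)^2e^{-18/19}\big(1+\tfrac{121}{304}e^2\big)^{-1305/2299}.
$$

A simulation starting with eccentricity $e_0$ at apoapsis frequency $f_0$ therefore has

$$
G(e_{20})=G(e_0)\,\frac{20\ {\rm Hz}}{f_0}. \tag{13}
$$

Expanding $G^{-19/18}=e[1+\tfrac{19}{9}e+O(e^2)]$ and solving through second order reproduces Eq. (1) of Ref. [1]. That small-$e$ expansion is applied there at $e_0\simeq0.8$. I solve Eq. (13) directly.

For either formula, $e_{20}$ is a conventional label. At these masses a 20 Hz apoapsis lies at about $5M$ or less, where leading-order dynamics is unreliable.

The second tool is a symmetry familiar from recoil studies [14,15]. Take equal masses, with opposite positions and momenta in the $xy$ plane, and spins satisfying

$$
\mathbf s_2=(-s_1^x,\,-s_1^y,\,s_1^z). \tag{14}
$$

A rotation by $\pi$ about $z$ exchanges the holes and preserves the initial data. By uniqueness of the Einstein evolution, the spacetime keeps this symmetry.

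All odd-$m$ modes then vanish. In any symmetry-respecting gauge the holes have equal $z$ coordinates, so their separation stays perpendicular to $z$. The spins may precess and the plane may translate, but **the orbital plane cannot tilt**.

### A. GW190521

Table I lists the ten best simulations. "Fixed" means that the spins are aligned or satisfy Eq. (14) to the published precision. "Tilts" means that the total in-plane spin is nonzero.

**Table I.** The first five columns are from Ref. [1].

| RIT:BBH | $\ln\mathcal L$ | $e_0$ | $f_0$ (Hz) | $e_{20}$, Ref. [1] | $e_{20}$, Eq. (13) | Plane |
|---|---|---|---|---|---|---|
| 1618 | 95.100 | 0.750 | 1.73 | 0.139 | 0.40 | fixed |
| 1616 | 95.084 | 0.750 | 1.72 | 0.139 | 0.40 | fixed |
| 1637 | 93.450 | 0.765 | 1.82 | 0.151 | 0.43 | tilts |
| 1648 | 93.225 | 0.640 | 1.83 | 0.115 | 0.26 | tilts |
| 1627 | 92.976 | 0.766 | 1.96 | 0.164 | 0.44 | tilts |
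| 1603 | 92.789 | 0.763 | 2.03 | 0.169 | 0.45 | fixed |
| 1659 | 92.734 | 0.767 | 1.88 | 0.157 | 0.44 | tilts |
| 1794 | 92.370 | 0.803 | 1.79 | 0.161 | 0.50 | fixed |
| 1620 | 92.370 | 0.750 | 1.69 | 0.137 | 0.39 | fixed |
| 1833 | 92.351 | 0.802 | 1.88 | 0.169 | 0.50 | fixed |

As a check on the first row, $\ln G(0.750)+\ln(20/1.73)=-0.167$. This lies between $\ln G(0.39)=-0.130$ and $\ln G(0.40)=-0.189$.

Every simulation whose peak likelihood is within a factor 15 of the maximum has $0.26\le e_{20}\le0.50$. These values are 2.2 to 3.1 times those reported.

The best fixed-plane simulation exceeds the best tilting one by $\Delta\ln\mathcal L=1.65$. The peak gain of 2.7 over aligned spins, attributed to precession in Ref. [1], is therefore achieved with no orbital-plane precession. This brings the ranking closer to the conclusion of Ref. [4].

### B. GW231123

The ten best simulations span $\ln\mathcal L=217.317$ to $220.701$, a factor 29. Nine have $e_{20}\le0.002$. The exception, RIT:BBH:1633, has $(e_0,f_0)=(0.445,\,2.08\ {\rm Hz})$, giving $e_{20}=0.11$.

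The published masses and spins give $|\mathbf S_{1\perp}+\mathbf S_{2\perp}|/M^2$ between 0.17 and 0.35 for all ten. Every fixed-plane simulation in the bank is thus at least 3.38 below the maximum in $\ln\mathcal L$.

The six eccentric entries in the aligned-spin top ten have $e_{20}=0.36$–$0.59$ by Eq. (13), rather than $0.04$–$0.15$. The eccentric imitations of this event are therefore strongly eccentric, as aligned-spin models also find [2].

The high-likelihood sets of the two events are separated in $e_{20}$ by a gap of 0.14, compared with 0.04 under the expanded formula. These sets are likelihood level sets on a finite bank, not credible intervals.

### C. Recoil estimates

RIT:BBH:1618 and 1616 are mirror images in the orbital plane. Their common recoil speed of 3965 km/s is forced by symmetry and counts as one estimate.

The next simulation, 1637, has equal masses and equal spin vectors. It is invariant under spatial inversion, so its recoil vanishes. Zero recoil thus has a peak likelihood $e^{-1.65}=0.19$ times the maximum, and the ranking does not establish a large kick for GW190521.

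## IV. Conclusions and discussion

Results 1 and 2 replace case-by-case evidence for distinguishability with bounds over an infinite-dimensional class of eccentric signals. The test needs no eccentric templates and has the false-alarm bound (5). The mean precession signal that survives the best eccentric fit is determined to within a factor $1+\sigma^2$. That factor is about 1.05 for a slowly precessing four-cycle signal with $k=1$.

Within the bank of Ref. [1], the best fits to GW190521 are eccentric without orbital-plane precession, while the best fits to GW231123 precess and are nearly circular.

Three limits remain:

1. Result 1 is first order and concerns the dominant harmonic.
2. Equation (3) is derived only at quadrupole order and is empirical near merger. Applying either result to strongly eccentric mergers requires measuring their noise-weighted defect in NR.
3. I have not evaluated $Z$ on detector data. Section III corrects the reading of Ref. [1], but does not supersede the posteriors of Refs. [2–4].

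## Appendix A: Gaussian envelope

Let $b_j={\rm He}_j(t/\tau)/\sqrt{j!}$, where ${\rm He}_j$ are the Hermite polynomials. The $b_j$ are orthonormal for the weight $w/\rho^2$ and satisfy

$$
\partial_t(wb_j)/w=-\sqrt{j+1}\;b_{j+1}/\tau .
$$

Their generating function gives

$$
e^{-i\nu t}=e^{-z/2}\sum_j\frac{(-i\nu\tau)^j}{\sqrt{j!}}\,b_j .
$$

The squared moduli of the coefficients are the Poisson weights $p_j=e^{-z}z^j/j!$. The projector $\Pi$ removes the terms with $j<k$, which gives $\rho_k$ in Eq. (9).

Put $P=\sum_{j\ge k}p_j$. Since $jp_j=zp_{j-1}$,

$$
\sum_{j\ge k}jp_j=zP+kp_k\le(z+k)P .
$$

Consequently

$$
\sigma^2=\frac{\kappa^2}{\tau^2P}\sum_{j\ge k}(j+1)p_j
\le\kappa^2\nu^2+(k+1)\frac{\kappa^2}{\tau^2}.
$$

Now use $\|d\|=(1+\kappa\nu)\rho_k$, together with

$$
\frac{(1+\kappa\nu)^2}{1+\kappa^2\nu^2+s}\ge\frac1{1+s}
\qquad(\kappa\nu\ge0,\ s\ge0).
$$

Taking $s=(k+1)\kappa^2/\tau^2$ proves Eq. (9).
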